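\documentclass[12pt,a4paper]{amsart}
\usepackage{enumerate,amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[parfill]{parskip}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cas}{\mathtt{c}}
\newcommand{\tto}{\twoheadrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ad}{ad}

\begin{document}
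\title[Category $\mathcal{O}$ for extensions of $\mathfrak{sl}_2$]
{Category $\mathcal{O}$ for Schr{\"o}dinger algebras and other extensions of $\mathfrak{sl}_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe, by an explicit quiver with relations, the category $\mathcal{O}$ associated with any
$\mathfrak{sl}_2$-triple in any finite dimensional complex Lie algebra. The coefficients of the relations
are values and derivatives of Wilson polynomials. For $\mathfrak{sl}_2\ltimes V$, where $V$ is any nontrivial
finite dimensional module, we obtain the Gabriel quiver and minimal relations for every block, and we prove
that a block is Koszul if and only if it contains no nonzero finite dimensional module. In particular, we find
the relations for the one block of the Schr{\"o}dinger algebra for which Dubsky, L{\"u}, Mazorchuk and Zhao
left them undetermined, and for all blocks of zero central charge in every space dimension.
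\end{abstract}
\maketitle

\section{Introduction and description of the results}\label{s1}

The Schr{\"o}dinger algebra in $d$ space dimensions (without rotations) is a semi-direct product of
$\mathfrak{sl}_2$ and a Heisenberg algebra. Modulo its center it has the form $\mathfrak{sl}_2\ltimes V$, where
the abelian ideal $V$ is a sum of $d$ copies of the natural module. Other choices of $V$ give the Takiff
algebra of $\mathfrak{sl}_2$ and the centerless conformal Galilei algebras, see \cite{LMZ}.

For $d=1$, category $\cO$ was investigated by Dubsky, L{\"u}, Mazorchuk and Zhao in \cite{DLMZ}. They gave
quivers with relations for the blocks of nonzero central charge, for the non-integral blocks of zero central
charge and for the subcategory of finite dimensional modules. For the integral block of zero central charge
they found the quiver but not the relations. Their classification of primitive ideals has since been completed
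in \cite{BL}. For the Takiff algebra of $\mathfrak{sl}_2$, the Gabriel quivers of all blocks, and a full
description of the blocks with one simple object, were obtained in \cite{MS}. Finite dimensional modules over
$\mathfrak{sl}_2\ltimes V$ are related to $6j$-symbols in \cite{CS}, and Koszul duality for them is a special
case of \cite{GM}. We are not aware of any nontrivial $V$ for which relations were known for a block of $\cO$
containing a finite dimensional module. The difficulty with these blocks is that their objects are not
semi-simple over $\mathfrak{sl}_2$, so the extremal projector, on which the usual method of Mickelsson algebras
rests (see \cite{KO}), has poles.

Our main result, Theorem~\ref{main}, describes by a quiver with relations the category $\cO$ associated with
an arbitrary $\mathfrak{sl}_2$-triple in an arbitrary finite dimensional Lie algebra. There is no restriction
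on weights, and all coefficients are given by one closed formula. In this generality the presentation need not
be minimal. For $\mathfrak{sl}_2\ltimes V$ we determine the Gabriel quiver and a minimal set of relations for
every block (Propositions~\ref{minimal} and \ref{other}). We then show, for nontrivial $V$, that the Koszul
blocks are exactly those without nonzero finite dimensional modules (Theorem~\ref{koszul}). The other blocks
admit no presentation by homogeneous relations at all.

For the Schr{\"o}dinger algebra with $d=1$ this completes the description of $\cO$ begun in \cite{DLMZ}.
Apart from the relations coming from $\mathfrak{sl}_2$ and commutativity relations, the integral block has
exactly three relations, namely
\begin{displaymath}
ab=0,\qquad ab=tbas,\qquad ab=stba+bast,
\end{displaymath}
at the vertices of highest weights $-1$, $0$ and $-2$, respectively (Theorem~\ref{schr}). For $d\geq 2$ we
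also list all relations, and we find a new phenomenon. The non-integral blocks of zero central charge, which
for $d=1$ are all equivalent, become pairwise inequivalent (Proposition~\ref{moduli}).

In place of highest weight vectors we use coinvariants of $f-1$. This is Kostant's Whittaker functor
\cite{Ko2}, which is a version of Soergel's functor \cite{So}, see \cite{Ba}. We combine it with projective
functors \cite{BG}. The connection between Wilson polynomials and $6j$-symbols is classical, see \cite{Wi}.
What we need is a form of it without denominators, valid on all $\mathfrak{sl}_2$-modules
(Proposition~\ref{wilson}).

Section~\ref{s2} contains preliminaries. In Section~\ref{s3} we translate tensor operators and their
compositions into the language of quivers, and in Section~\ref{s4} we deduce the main theorem.
Section~\ref{s5} treats the algebras $\mathfrak{sl}_2\ltimes V$ and Section~\ref{s6} the Schr{\"o}dinger algebras.

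\section{Preliminaries}\label{s2}

\subsection{Notation}\label{s2.1}

All vector spaces, categories and functors are $\C$-linear. We write $\N=\{1,2,\dots\}$ and
$\Z_+=\N\cup\{0\}$. A graded space $X=\bigoplus_{\lambda\in\C}X_\lambda$ is {\em finite from above} if
$\bigoplus_{i\in\Z_+}X_{\lambda+i}$ is finite dimensional for every $\lambda$.

Paths in quivers are composed from right to left, and $1_\lambda$ is the trivial path at $\lambda$. Let $B$ be
given by a quiver with relations whose vertices are complex numbers. By a $B$-module we mean a representation
$X=\bigoplus X_\lambda$ of the quiver which satisfies the relations. It is {\em nilpotent} if all its simple
subquotients are annihilated by all arrows. We denote by $B\text{-}\mathrm{Mod}$ the category of all
$B$-modules, by $B\text{-}\mathrm{mod}^+$ the full subcategory of finitely generated modules which are finite
from above, and by $B\text{-}\mathrm{nil}^+$ the full subcategory of nilpotent modules in the latter.

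\subsection{The algebra $\mathfrak{sl}_2$}\label{s2.2}

Let $\fa=\mathfrak{sl}_2$, with standard basis $e,h,f$ and Casimir element
$\cas=(h+1)^2+4fe=(h-1)^2+4ef$. On vectors of $h$-weight $w$ we have
\begin{equation}\label{fe}
f^ke^k=\prod_{l=0}^{k-1}\frac{\cas-(w+1+2l)^2}{4},\qquad
e^kf^k=\prod_{l=0}^{k-1}\frac{\cas-(w-1-2l)^2}{4}.
\end{equation}
For $m\in\Z_+$ let $V(m)$ be the simple module of dimension $m+1$, let $v_m$ be a fixed lowest weight vector
in it, and set $\wt(m)=\{-m,-m+2,\dots,m\}$.

Let $\cC$ be the category of all $\fa$-modules on which $h$ acts diagonalizably and $e$ locally nilpotently.
Every object of $\cC$ is a union of finite length modules from the usual category $\cO$ for $\fa$. Our exact
functors on $\cC$ commute with direct limits, so a natural transformation between them is invertible as soon as
it is invertible on simple objects. We denote by $\Delta(\lambda)$ the Verma $\fa$-module with highest weight
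$\lambda-1$ (note the shift), by $L(\lambda)$ its simple top and by $P(\lambda)$ its projective cover.

The following facts are standard, see \cite{Ma}. The module $V(m)\otimes\Delta(\nu)$ has a Verma flag with
subquotients $\Delta(\nu+j)$, $j\in\wt(m)$, which splits if $\nu\notin\Z$. The modules $\Delta(\nu)$,
$\nu\notin\Z$, have zero common annihilator in $U(\fa)$. Set
\begin{displaymath}
\Lambda:=\C\setminus\N.
\end{displaymath}
For $\lambda\in\Lambda$ let $\cC_\lambda\subset\cC$ consist of the modules with weights in $\lambda-1+2\Z$ on
which $\cas-\lambda^2$ is locally nilpotent. Each $M\in\cC$ decomposes as
$\bigoplus_{\lambda\in\Lambda}M^\lambda$ with $M^\lambda\in\cC_\lambda$. If $\lambda\notin-\N$, then
$\cC_\lambda$ is semi-simple and $\Delta(\lambda)$ is its only simple object. For $k\in\N$, the category
$\cC_{-k}$ is annihilated by $(\cas-k^2)^2$ and has two simple objects, $L(-k)=\Delta(-k)$ and
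$L(k)=\Delta(k)/\Delta(-k)$. We have $P(k)=\Delta(k)$, while $P(-k)$ is the unique non-split extension of
$\Delta(-k)$ by $\Delta(k)$. These two projectives identify $\cC_{-k}$ with representations of
\begin{equation}\label{sl2quiver}
\xymatrix{k\ar@/^/[rr]^{s}&&-k\ar@/^/[ll]^{t}}\qquad ts=0.
\end{equation}

\subsection{Whittaker coinvariants}\label{s2.3}

We need a particular realization of the last equivalence. For $M\in\cC$ set
\begin{displaymath}
X_\lambda(M):=M^\lambda/(f-1)M^\lambda\quad(\lambda\in\Lambda),\qquad
X_k(M):=(M^{-k})_{k-1}\quad(k\in\N).
\end{displaymath}
The first space is the direct limit of the weight spaces of $M^\lambda$ along $f$. The map
$f:(M^\lambda)_w\to(M^\lambda)_{w-2}$ is bijective for $w\in\lambda-1-2\Z_+$, as one sees on simple modules.
Hence $X_\lambda(M)\cong(M^\lambda)_{\lambda-1}$. Thus, for every $\nu\in\C$, the functor $X_\nu$ is exact and
$\dim X_\nu(L(\nu'))=\delta_{\nu\nu'}$. This gives $X_\nu\cong\Hom(P(\nu),{}_-)$.

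Let $s:X_k\to X_{-k}$ be the natural projection. In terms of weight spaces it is $f^k$. By \eqref{fe}, the
element $f^ke^k$ acts on $(M^{-k})_{-k-1}$ as a fixed nonzero multiple of $\cas-k^2$. Let $t:X_{-k}\to X_k$ be
the multiple of $e^k$ for which $\cas-k^2=-2k\,st$. Then $s$ and $t$ realize the arrows in \eqref{sl2quiver}.
Define $x:=st$ at the vertices $\lambda\in-\N$ and $x:=0$ at all other $\lambda\in\Lambda$. We get
\begin{equation}\label{cx}
\cas=(\lambda+x)^2\quad\text{and}\quad x^2=0\quad\text{on }X_\lambda,\text{ for all }\lambda\in\Lambda.
\end{equation}

\subsection{Category $\cO$}\label{s2.4}

Let $\fg$ be a finite dimensional Lie algebra containing $\fa$, and let $\fg=\bigoplus_{i\in\Z}\fg_i$ be the
eigenspace decomposition for $\ad h$. Define $\cO=\cO(\fg,\fa)$ as the category of finitely generated
$\fg$-modules on which $h$ acts diagonalizably and $\fg_{\geq0}$ acts locally finitely. For the centerless
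Schr{\"o}dinger algebra this is the zero central charge part of the category from \cite{DLMZ}. For the Takiff
algebra it is the classical category $\cO$ from \cite{MS}.

Let $\widehat{\cO}$ be the category of all $\fg$-modules whose restriction to $\fa$ belongs to $\cC$. By the
PBW theorem, $\cO$ consists of those finitely generated modules in $\widehat{\cO}$ which are finite from above
with respect to the grading by $h$-weights.

\section{Tensor operators}\label{s3}

\subsection{Tensor operators as arrows}\label{s3.1}

Let $M$ and $N$ be $\fa$-modules. A {\em tensor operator of type $m$} from $M$ to $N$ is a linear map
$y=\varphi(v_m\otimes{}_-)$, where $\varphi\in\Hom_\fa(V(m)\otimes M,N)$. It determines $\varphi$, since
$\varphi(e^iv_m\otimes{}_-)=(\ad e)^iy$. As $y$ commutes with $f$, for $M,N\in\cC$ it induces linear maps
\begin{displaymath}
y_{\lambda\mu}:X_\mu(M)\to X_\lambda(N),\qquad\lambda,\mu\in\Lambda.
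\end{displaymath}
Call $(\lambda,\mu)\in\Lambda^2$ {\em $m$-admissible} if $\lambda-\mu\in\wt(m)$. An $m$-admissible pair of
integers is {\em $m$-regular} if $\lambda+\mu<-m$, and {\em $m$-singular} otherwise. Both entries of a regular
pair are negative. Non-integral pairs are neither regular nor singular.

\begin{proposition}\label{arrows}
Let $M,N\in\cC$ and let $y$ be a tensor operator of type $m$ from $M$ to $N$. There are maps
$\bar y_{\lambda\mu}:X_{-\mu}(M)\to X_{-\lambda}(N)$, indexed by the $m$-regular pairs, linear in $y$ and
natural in $M$ and $N$, such that the following holds.
\begin{enumerate}[$($i$)$]
\item We have $y_{\lambda\mu}=0$ unless $(\lambda,\mu)$ is $m$-admissible.
\item For every $m$-regular pair we have
\begin{equation}\label{squares}
s\,\bar y_{\lambda\mu}=y_{\lambda\mu}\,s,\qquad \bar y_{\lambda\mu}\,t=t\,y_{\lambda\mu}.
\end{equation}
\item Every family of linear maps $y_{\lambda\mu}$ (for admissible pairs) and $\bar y_{\lambda\mu}$ (for regular
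pairs) satisfying \eqref{squares} comes from a unique tensor operator of type $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\lambda,\mu\in\Lambda$. We may assume $M\in\cC_\mu$ and $N\in\cC_\lambda$. The exact functor
$\theta=\theta_{\lambda\mu}:M\mapsto(V(m)\otimes M)^\lambda$ is biadjoint to $\theta_{\mu\lambda}$. The map
$u\mapsto v_m\otimes u$ induces a natural transformation $\iota:X_\mu\to X_\lambda\theta$. Tensor operators
correspond to $\varphi\in\Hom(\theta M,N)$, and $y_{\lambda\mu}=X_\lambda(\varphi)\iota$. We first claim that
\begin{equation}\label{cyclic}
X_\lambda(\theta M)=\C[\cas]\,\iota(X_\mu(M)).
\end{equation}
Indeed, let $F_j=\sum_{i\leq j}e^iv_m\otimes M$. Modulo $F_j$ we have
\begin{displaymath}
\cas(e^jv_m\otimes u)\equiv4\,e^{j+1}v_m\otimes fu\equiv4f(e^{j+1}v_m\otimes u).
\end{displaymath}
Hence $F_{j+1}\subset F_j+\cas F_j+(f-1)(V(m)\otimes M)$, and \eqref{cyclic} follows by induction.

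If $(\lambda,\mu)$ is not admissible, then $\theta$ annihilates all Verma modules, so $\theta=0$. For integers
this uses that $|\lambda+\mu|\geq|\lambda-\mu|$ and that these numbers have the same parity. If $(\lambda,\mu)$
is admissible and non-integral, then $\theta\Delta(\mu)=\Delta(\lambda)$, so $\iota$ is invertible by
\eqref{cyclic} and we are done.

Let $(\lambda,\mu)$ be singular. The Verma flags of both $\theta\Delta(\mu)$ and $\theta\Delta(-\mu)$ contain
each Verma module of $\cC_\lambda$ exactly once. Thus $\theta L(-\mu)=0$ if $\mu\neq0$. By symmetry and
adjunction, $\theta\Delta(\mu)$ has no quotient $L(-\lambda)$ if $\lambda\neq0$. Therefore
$\theta\Delta(\mu)\cong P(\lambda)$ in all cases. So, for $M$ of finite length, $\theta M$ is a direct sum of
$\dim X_\mu(M)$ copies of $P(\lambda)$. As $P(\lambda)$ represents $X_\lambda$, the map $\iota$ gives a natural
homomorphism $P(\lambda)\otimes X_\mu(M)\to\theta M$. Its cokernel is annihilated by $X_\lambda$, by
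\eqref{cyclic}, and hence is zero. Comparing lengths, this homomorphism is invertible. Consequently, for all $M$,
the map $\varphi\mapsto y_{\lambda\mu}$ is a bijection onto $\Hom_\C(X_\mu(M),X_\lambda(N))$.

Finally, let $(\lambda,\mu)$ be regular. Then $\theta\Delta(\pm\mu)=\Delta(\pm\lambda)$, hence
$\theta L(\pm\mu)=L(\pm\lambda)$, and similarly for $\theta_{\mu\lambda}$. The adjunction morphisms are nonzero,
and thus invertible, on simple objects. So $\theta$ is an equivalence. By \eqref{cyclic}, $\iota$ is invertible on
simple objects and hence is invertible.

Next we show that $x\iota=\iota x$. Define a polynomial $F$ by
$F(u,w^2)=\prod_{j\in\wt(m)}(u-(w+j)^2)$. Then $F(\cas,1\otimes\cas)=0$ on $V(m)\otimes M$ (cf.~\cite{Ko1}),
since this element of $\mathrm{End}(V(m))\otimes U(\fa)$ annihilates $V(m)\otimes\Delta(\nu)$ for all
$\nu\notin\Z$. The endomorphism $\eta=(\cas-\mu^2)/2\mu$ of $M$ satisfies $\eta^2=0$ and $X_\mu(\eta)=x$. On
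$\theta M$ we get
\begin{displaymath}
\prod_{j\in\wt(m)}\big(\cas-(\mu+j+\theta(\eta))^2\big)=0.
\end{displaymath}
By regularity, all factors with $j\neq\lambda-\mu$ are invertible. So $\cas=(\lambda+\theta(\eta))^2$, that is,
$x=X_\lambda(\theta(\eta))$. Now $x\iota=\iota x$ by naturality of $\iota$.

Both $X_{-\mu}$ and $X_{-\lambda}\theta$ are represented by $P(-\mu)$. The spaces of natural transformations
$X_{-\mu}\to X_\mu$ and $X_\mu\to X_{-\mu}$ are spanned by $s$ and $t$, respectively. Hence there is a unique
isomorphism $\bar\iota:X_{-\mu}\to X_{-\lambda}\theta$ with $s\bar\iota=\iota s$, and
$t\iota=\gamma\,\bar\iota t$ for some $\gamma\in\C$. Composing with $s$ gives $x\iota=\gamma\,\iota x$, so
$\gamma=1$. Thus $(\iota,\bar\iota)$ identifies the representations of \eqref{sl2quiver} attached to $M$ and
$\theta M$. It remains to set $\bar y_{\lambda\mu}:=X_{-\lambda}(\varphi)\bar\iota$.
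\end{proof}

For example, the action of $\fa\cong V(2)$ on $M$ corresponds to the tensor operator $f$, and
\begin{equation}\label{fentries}
f_{\lambda\mu}=\delta_{\lambda\mu}1_\lambda,\qquad\bar f_{\lambda\mu}=\delta_{\lambda\mu}1_{-\lambda}.
\end{equation}
The second formula follows from the first and \eqref{squares}, since a natural transformation
$X_{-\mu}\to X_{-\lambda}$ is zero for $\lambda\neq\mu$ and a scalar for $\lambda=\mu$.

\subsection{Wilson polynomials}\label{s3.2}

For $0\leq r\leq\min\{m,m'\}$ define the polynomial
\begin{equation}\label{G}
G^{m,m'}_r(\lambda,\mu,\nu):=\sum_{i+j=r}\ \prod_{l=0}^{i-1}\frac{\lambda^2-(\mu-m+2l)^2}{4(l+1)(m-l)}\
\prod_{l=0}^{j-1}\frac{\nu^2-(\mu+m'-2l)^2}{4(l+1)(m'-l)}.
\end{equation}
We recall from \cite[Section~9.1]{KLS} that the Wilson polynomial $W_r(u;a,b,c,d)$ is polynomial in all its
arguments, has leading term $(-1)^r(a+b+c+d+r-1)_r\,u^r$ in $u$, and satisfies the generating function identity
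\begin{displaymath}
\frac{W_r(-z^2;a,b,c,d)}{r!\,(a+b)_r(c+d)_r}=
\sum_{i+j=r}\frac{(a+z)_i(b+z)_i}{i!\,(a+b)_i}\cdot\frac{(c-z)_j(d-z)_j}{j!\,(c+d)_j}.
\end{displaymath}
Here $(a)_i=a(a+1)\cdots(a+i-1)$. For $z=\frac{\mu}{2}$, $a,b=\frac{-m\pm\lambda}{2}$ and
$c,d=\frac{-m'\pm\nu}{2}$ the right hand side is \eqref{G}. Hence $G^{m,m'}_r$ is a polynomial in
$\lambda^2,\mu^2,\nu^2$, and its degree in $\mu^2$ is exactly $r$. We have
\begin{equation}\label{G1}
G^{m,m'}_0=1,\qquad G^{m,m}_1=\frac{\lambda^2+\nu^2-2\mu^2-2m^2}{4m}.
\end{equation}

For a lowest weight vector $y$ in a copy of $V(m)$ and $0\leq i\leq m$, set
$y^{(i)}:=\frac{(m-i)!}{m!\,i!}\,e^i\cdot y$. Then $f\cdot y^{(i)}=y^{(i-1)}$, where $y^{(-1)}=0$. This applies,
with the adjoint action, to tensor operators and to elements of $\fg$. The vectors
$\sum_{i+j=r}(-1)^jv_m^{(i)}\otimes v_{m'}^{(j)}$ are lowest weight vectors of the simple summands
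$V(m+m'-2r)$ of $V(m)\otimes V(m')$.

For the rest of this section let $y':M_1\to M_2$ and $y:M_2\to M_3$ be tensor operators of types $m'$ and $m$.
Fix $r$ and set $n:=m+m'-2r$ and $G:=G^{m,m'}_r$. Then
\begin{displaymath}
(y,y')_r:=\sum_{i+j=r}(-1)^jy^{(i)}y'^{(j)}
\end{displaymath}
is a tensor operator of type $n$. The next statement expresses it through $y$, $y'$ and $\cas$.

\begin{proposition}\label{wilson}
Write $G=\sum g_{ijk}\lambda^{2i}\mu^{2j}\nu^{2k}$. For arbitrary $\fa$-modules $M_1,M_2,M_3$ we have
\begin{displaymath}
f^r\,(y,y')_r=\sum_{i,j,k}g_{ijk}\;\cas^i\,y\,\cas^j\,y'\,\cas^k.
\end{displaymath}
\end{proposition}

\begin{proof}
We start with the identity
\begin{equation}\label{shuffle}
f^{r+1}(y,y')_r=\sum_{i+j=r}(-1)^jf^i\,y^{(i)}\,f\,y'^{(j)}f^j.
\end{equation}
Consider the linear map on $\C[f_1,f_2,f_3]$ given by $f_1^if_2^jf_3^k\mapsto f^iy^{(r)}f^jy'^{(r)}f^k$.
Multiplication by $\alpha=f_1-f_2$ lowers the upper index of $y$ by one, and multiplication by $\beta=f_2-f_3$
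lowers that of $y'$. In particular, multiples of $\alpha^{r+1}$ are sent to zero. The two sides of
\eqref{shuffle} are the images of
\begin{align*}
f_1^{r+1}\sum_{i+j=r}\beta^i(-\alpha)^j&=\frac{(f_1\beta)^{r+1}-(-f_1\alpha)^{r+1}}{f_1-f_3},\\
f_2\sum_{i+j=r}(f_1\beta)^i(-f_3\alpha)^j&=\frac{(f_1\beta)^{r+1}-(-f_3\alpha)^{r+1}}{f_1-f_3},
\end{align*}
where we used $\alpha+\beta=f_1-f_3$ and $f_1\beta+f_3\alpha=f_2(f_1-f_3)$. The difference of these polynomials
is divisible by $\alpha^{r+1}$. This proves \eqref{shuffle}.

By naturality, it is enough to prove the proposition for $M_2=V(m')\otimes M_1$ and $M_3=V(m)\otimes M_2$,
with $y'=v_{m'}\otimes{}_-$ and $y=v_m\otimes{}_-$. Then both sides are given by elements of
$V(m)\otimes V(m')\otimes U(\fa)$ which do not depend on $M_1$. So we may restrict to a family of modules $M_1$
with zero common annihilator. We take the localizations $D(\nu):=\Delta(\nu)[f^{-1}]$, $\nu\notin\Z$.
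The module $D(\nu)$ has one-dimensional weight spaces of weights $\nu-1+2\Z$, the element $f$ acts bijectively
on it, and $eD(\nu)_{\nu-1}=0$. Localizing the decomposition of $V(m)\otimes\Delta(\nu)$ gives
$V(m)\otimes D(\nu)\cong\bigoplus_{j\in\wt(m)}D(\nu+j)$. Passing to summands, we are reduced to
$M_1=D(\nu)$, $M_2=D(\mu)$ and $M_3=D(\lambda)$, with $\mu-\nu\in\wt(m')$. Here we have to show that
\begin{displaymath}
f^r(y,y')_r=G(\lambda,\mu,\nu)\,yy'.
\end{displaymath}

Both sides commute with $f$, so it suffices to compare them on one nonzero weight vector $u\in D(\nu)$. Choose
$u$ of weight $\mu+1+m'$. Denote the two products in \eqref{G} by $A_i$ and $B_j$. The vector $y'^{(j)}f^ju$ has
weight $\mu+1$, and this weight does not occur in $eD(\mu)$. Hence only the term $(-1)^jy'e^j$ of
$(\ad e)^jy'$ contributes, and \eqref{fe} gives $y'^{(j)}f^ju=(-1)^jB_j\,y'u$. The vector $u'=fy'u$ has weight
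$\mu-1$, so $eu'=0$. Hence only the term $e^iy$ of $(\ad e)^iy$ contributes to $y^{(i)}u'$, and \eqref{fe} gives
$f^iy^{(i)}u'=A_i\,yu'$. Now \eqref{shuffle} yields $f^{r+1}(y,y')_ru=\sum A_iB_j\,fyy'u$, and we cancel $f$.
\end{proof}

\subsection{Composition}\label{s3.3}

Let $\partial_1,\partial_2,\partial_3$ be the partial derivatives with respect to the three arguments of $G$.
Below, $G$ and its derivatives are evaluated at $(\lambda,\mu,\nu)$, and $\mu$ runs through all elements of
$\Lambda$ for which $(\lambda,\mu)$ is $m$-admissible and $(\mu,\nu)$ is $m'$-admissible. For an $n$-admissible
pair $(\lambda,\nu)$ set
\begin{equation}\label{lower}
\langle y,y'\rangle^r_{\lambda\nu}:=\sum_\mu\ \sum_{i,j,k\in\{0,1\}}
\big(\partial_1^i\partial_2^j\partial_3^kG\big)\;x^i\,y_{\lambda\mu}\,x^j\,y'_{\mu\nu}\,x^k.
\end{equation}
For an $n$-regular pair $(\lambda,\nu)$ set
\begin{equation}\label{upper}
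\overline{\langle y,y'\rangle}{}^r_{\lambda\nu}:=\sum_\mu\Big(G\,\bar y_{\lambda\mu}\bar y'_{\mu\nu}
+t\,y_{\lambda\mu}\big(\partial_1G+\varepsilon_{\lambda\mu}\partial_2G+(\partial_1\partial_2G)\,x\big)
y'_{\mu\nu}\,s\Big).
\end{equation}
Here $\varepsilon_{\lambda\mu}=1$ if $(\lambda,\mu)$ is $m$-regular and $\varepsilon_{\lambda\mu}=0$ otherwise,
and a barred symbol attached to a singular pair is zero.

\begin{proposition}\label{composition}
Let $M_1,M_2,M_3\in\cC$ and $w=(y,y')_r$.
\begin{enumerate}[$($i$)$]
\item\label{comp.1} If $(\lambda,\nu)$ is $n$-admissible, then $w_{\lambda\nu}=\langle y,y'\rangle^r_{\lambda\nu}$.
\item\label{comp.2} Let $(\lambda,\nu)$ be $n$-regular and let $\mu$ be as above. If $(\lambda,\mu)$ is
$m$-singular or $(\mu,\nu)$ is $m'$-singular, then $G(\lambda,\mu,\nu)=0$. If both are singular, then also
$\partial_2G(\lambda,\mu,\nu)=0$.
\item\label{comp.3} If $(\lambda,\nu)$ is $n$-regular, then
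$\bar w_{\lambda\nu}=\overline{\langle y,y'\rangle}{}^r_{\lambda\nu}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For claim~\eqref{comp.1}, pass to coinvariants of $f-1$ in Proposition~\ref{wilson}, substitute \eqref{cx} and
apply Taylor's formula.

The coefficients in claim~\eqref{comp.2} do not depend on the modules, so we may use Proposition~\ref{arrows}
to construct test cases. Take $M_1=\Delta(-\nu)$, on which $s$ is bijective and $t=0$. Take $M_2\in\cC_\mu$ and
$M_3=L(\lambda)$. As $X_{-\lambda}(M_3)=0$, we have $w_{\lambda\nu}s=s\bar w_{\lambda\nu}=0$. By
claim~\eqref{comp.1} this means that
\begin{displaymath}
G\,y_{\lambda\mu}y'_{\mu\nu}+(\partial_2G)\,y_{\lambda\mu}\,x\,y'_{\mu\nu}=0.
\end{displaymath}
If $(\mu,\nu)$ is singular, let $M_2=L(\mu)$. If only $(\lambda,\mu)$ is singular, let $M_2=\Delta(-\mu)$.
In both cases $x=0$, and \eqref{squares} allows $y_{\lambda\mu}$ and $y'_{\mu\nu}$ to be isomorphisms of
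one-dimensional spaces. Hence $G=0$. If both pairs are singular and $\mu\neq0$, let $M_2=P(\mu)$. Now the two
maps are arbitrary, so we can arrange $y_{\lambda\mu}xy'_{\mu\nu}\neq0$, which gives $\partial_2G=0$. For $\mu=0$
the last equality holds because $G$ is even in $\mu$.

We turn to claim~\eqref{comp.3}. Since $xs=0$, the contribution of $\mu$ to
$\langle y,y'\rangle^r_{\lambda\nu}\,s$ is, with lower indices omitted,
\begin{displaymath}
G\,yy's+(\partial_2G)\,yxy's+st\,y\big(\partial_1G+(\partial_1\partial_2G)\,x\big)y's.
\end{displaymath}
The first term equals $G\,s\bar y\bar y'$, by \eqref{squares} if both pairs are regular and by
claim~\eqref{comp.2} otherwise. Note that \eqref{squares} implies $xy=yx$ for a regular pair. So the second term
equals $(\partial_2G)\,st\,yy's$ if $(\lambda,\mu)$ is regular. If $(\lambda,\mu)$ is singular, then this term
vanishes, because either $(\mu,\nu)$ is regular and $xy's=y'xs=0$, or $\partial_2G=0$. We have thus derived
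\begin{equation}\label{sbar}
s\,\overline{\langle y,y'\rangle}{}^r_{\lambda\nu}=\langle y,y'\rangle^r_{\lambda\nu}\,s
\end{equation}
formally from $ts=0$ and \eqref{squares}. The right hand side equals $w_{\lambda\nu}s=s\bar w_{\lambda\nu}$.
This proves claim~\eqref{comp.3} when $f$, and hence $s$, is injective on $M_3$.

In general, choose $M'_1\tto M_1$ with $M'_1$ a direct sum of indecomposable projectives, and set
$M'_2=V(m')\otimes M'_1$ and $M'_3=V(m)\otimes M'_2$. The induced homomorphisms $M'_i\to M_i$ intertwine the
tensor operators $v_{m'}\otimes{}_-$ and $v_m\otimes{}_-$ with $y'$ and $y$. As $f$ is injective on $M'_3$ and
$X_{-\nu}(M'_1)\to X_{-\nu}(M_1)$ is surjective, the claim follows by naturality.
\end{proof}

\section{Quiver and relations for $\cO$}\label{s4}

\subsection{The algebra $A$}\label{s4.1}

Let $\fg$ be any finite dimensional Lie algebra containing $\fa$. Choose an $\fa$-stable complement $\fr$ to
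$\fa$ in $\fg$. Set $E_m:=\{y\in\fg_{-m}\,|\,[f,y]=0\}$, choose a basis $\mathbf{B}_m$ of $E_m\cap\fr$, and
let $\mathbf{B}$ be the union of all $\mathbf{B}_m$. For $y\in E_m$, $y'\in E_{m'}$ and
$0\leq r\leq\min\{m,m'\}$ set
\begin{displaymath}
[y,y']_r:=\sum_{i+j=r}(-1)^j[y^{(i)},y'^{(j)}]\in E_{m+m'-2r}.
\end{displaymath}
Let $\mathbf{Q}$ be the quiver with vertex set $\C$ and the following arrows:
\begin{itemize}
\item $s:k\to-k$ and $t:-k\to k$, for each $k\in\N$;
\item $y_{\lambda\mu}:\mu\to\lambda$, for each $y\in\mathbf{B}_m$ and each $m$-admissible $(\lambda,\mu)$;
\item $\bar y_{\lambda\mu}:-\mu\to-\lambda$, for each $y\in\mathbf{B}_m$ and each $m$-regular $(\lambda,\mu)$.
\end{itemize}
Using linearity and \eqref{fentries}, we define elements $y_{\lambda\mu}$ and $\bar y_{\lambda\mu}$ of the path
algebra $\C\mathbf{Q}$ for all $y\in E_m$. We also read $x$, \eqref{lower} and \eqref{upper} as elements of
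$\C\mathbf{Q}$.

Let $T$ be the quotient of $\C\mathbf{Q}$ by the relations $ts=0$ and \eqref{squares}. Let $A$ be the quotient
of $T$ by the relations
\begin{align}
\langle y,y'\rangle^r_{\lambda\nu}-(-1)^r\langle y',y\rangle^r_{\lambda\nu}
&=\big([y,y']_r\big)_{\lambda\nu}&&\text{for $n$-admissible }(\lambda,\nu),\label{rel1}\\
\overline{\langle y,y'\rangle}{}^r_{\lambda\nu}-(-1)^r\overline{\langle y',y\rangle}{}^r_{\lambda\nu}
&=\overline{\big([y,y']_r\big)}_{\lambda\nu}&&\text{for $n$-regular }(\lambda,\nu).\label{rel2}
\end{align}
Here $y\in\mathbf{B}_m$, $y'\in\mathbf{B}_{m'}$, $0\leq r\leq\min\{m,m'\}$ and $n=m+m'-2r$. Each unordered pair
$\{y,y'\}$ is taken once, and for $y=y'$ only odd $r$ are taken. Thus the triples $(y,y',r)$ index the summands
in a decomposition of $\bigwedge^2\fr$ into simple $\fa$-modules.

\subsection{The main theorem}\label{s4.2}

\begin{theorem}\label{main}
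Let $\fg$ be a finite dimensional complex Lie algebra with a subalgebra $\fa\cong\mathfrak{sl}_2$.
\begin{enumerate}[$($i$)$]
\item\label{main.1} The functor $M\mapsto\bigoplus_{\lambda\in\C}X_\lambda(M)$ is an equivalence from
$\widehat{\cO}$ to $A\text{-}\mathrm{Mod}$.
\item\label{main.2} It restricts to an equivalence from $\cO(\fg,\fa)$ to $A\text{-}\mathrm{mod}^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Subsection~\ref{s2.3} and Proposition~\ref{arrows}, the category of $T$-modules is equivalent to the category
of pairs consisting of $M\in\cC$ and an $\fa$-homomorphism $\fr\otimes M\to M$. Together with the action of
$\fa$, such a pair gives a map $\fg\otimes M\to M$. This map is a $\fg$-module structure if and only if the
$\fa$-homomorphism
\begin{displaymath}
\textstyle\bigwedge^2\fr\otimes M\to M,\qquad (u\wedge u')\otimes v\mapsto u(u'v)-u'(uv)-[u,u']v,
\end{displaymath}
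is zero. Its restriction to the summand indexed by $(y,y',r)$ corresponds to the tensor operator
$(y,y')_r-(-1)^r(y',y)_r-[y,y']_r$ of type $n$. By Propositions~\ref{arrows} and \ref{composition} and by
\eqref{fentries}, this operator vanishes if and only if \eqref{rel1} and \eqref{rel2} hold. This proves
claim~\eqref{main.1}.

The equivalence preserves lattices of submodules, and hence finite generation. Since $\dim X_\lambda(M)$ is the
multiplicity of $L(\lambda)$ in the $\fa$-module $M$, we have
\begin{displaymath}
\dim X_{w+1}(M)\leq\dim M_w\leq\sum_{i\in\Z_+}\dim X_{w+1+2i}(M).
\end{displaymath}
So $M$ is finite from above if and only if its image is. Claim~\eqref{main.2} follows.
\end{proof}

\section{Blocks for $\mathfrak{sl}_2\ltimes V$}\label{s5}

\subsection{Block decomposition}\label{s5.1}

In this section $\fg=\fa\ltimes V$, where $\fr=V$ is a finite dimensional abelian ideal on which $\fa$ acts
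nontrivially. Then the right hand sides of \eqref{rel1} and \eqref{rel2} are zero.

Let $V_0$ be the zero weight space of $V$. We extend each $\chi\in V_0^*$ by zero to the other weight spaces.
Let $\cO^\chi\subset\cO$ consist of the modules on which all $v-\chi(v)$, $v\in V_0$, act locally nilpotently.
The space $V_0$ preserves the finite dimensional weight spaces of any module in $\cO$, and $\ad V_0$ is
nilpotent on $\fg$. Therefore $\cO=\bigoplus_\chi\cO^\chi$. If $\chi$ is $\fa$-invariant, then it defines a
one-dimensional $\fg$-module, and tensoring with this module gives $\cO^0\cong\cO^\chi$.

A simple object of $\cO^0$ contains a weight vector annihilated by $\fg_{>0}$ and $V_0$, and is determined by
the weight of this vector. So the simple objects of $\cO^0$ are the $L(\lambda)$, with $V$ acting by zero, and
Theorem~\ref{main} gives $\cO^0\cong A\text{-}\mathrm{nil}^+$. The connected components of $\mathbf{Q}$ are the
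cosets $\xi$ of $\Z$ in $\C$ if $V$ has an odd weight, and the cosets of $2\Z$ otherwise. We write $A_\xi$ and
$\cO^0[\xi]\cong A_\xi\text{-}\mathrm{nil}^+$ for the corresponding summands. By the next proposition they are
indecomposable.

\subsection{Blocks with invariant $\chi$}\label{s5.2}

\begin{proposition}\label{minimal}
The quiver $\mathbf{Q}$ is the Gabriel quiver of $\cO^0$. The relations $ts=0$, \eqref{squares}, \eqref{rel1}
and \eqref{rel2} form a minimal set of defining relations for $A$.
\end{proposition}

\begin{proof}
All paths in the relations have length at least two. So the number of arrows from $\mu$ to $\lambda$ is
$\dim\Ext^1(L(\mu),L(\lambda))$. Moreover, any set of defining relations contains at least
$\dim\Ext^2_{\widehat{\cO}}(L(\mu),L(\lambda))$ relations from $\mu$ to $\lambda$, since the relations starting
at $\mu$ index the summands of the degree two term in a projective resolution of the simple $A$-module at $\mu$.
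We show that this bound is attained.

The induction functor $S(V)\otimes{}_-:\cC\to\widehat{\cO}$ preserves projectives. Let
$K_\bullet=S(V)\otimes\bigwedge^\bullet V$ be the Koszul complex and $P_\bullet$ a projective resolution of
$L(\mu)$ in $\cC$. Then $K_\bullet\otimes P_\bullet$ is a projective resolution of $L(\mu)$ in $\widehat{\cO}$.
The functor $\Hom_\fg({}_-,L(\lambda))$ annihilates the Koszul differential, whence
\begin{displaymath}
\Ext^2_{\widehat{\cO}}(L(\mu),L(\lambda))\cong
\bigoplus_{j=0}^2\Ext^{2-j}_{\cC}\big({\textstyle\bigwedge^j}V\otimes L(\mu),L(\lambda)\big).
\end{displaymath}
The terms with $j=0$ count the relations $ts=0$. For $j=1$ we use the proof of Proposition~\ref{arrows}.
For a regular pair the functor $\theta$ is an equivalence, and it contributes two extensions, matching the two
relations \eqref{squares}. For any other pair it sends simple modules to projective modules and contributes
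nothing. By Proposition~\ref{arrows}, the terms with $j=2$ count the relations \eqref{rel1} and \eqref{rel2}.
\end{proof}

\subsection{The remaining blocks}\label{s5.3}

Let $\chi$ be non-invariant. Then it is nonzero on the zero weight space of a nontrivial simple submodule of
$V$. Hence there are $v_\pm\in V$ of weights $\pm2$ with $\chi(fv_+)=\chi(ev_-)=1$. Set
$V':=V/(\C v_+\oplus\C v_-)$ and fix a weight basis in $V'$. Consider the quiver with vertex set $\C$ and with an
arrow $v:\lambda\to\lambda+j$ for each $\lambda$ and each basis vector $v$ of weight $j$. Let $A'$ be its path
algebra modulo the commutativity relations $vv'=v'v$. These are linearly independent quadratic relations, so
this presentation is minimal. For $V=V(2)$ the following result is contained in \cite{MS}.

\begin{proposition}\label{other}
If $\chi$ is not $\fa$-invariant, then $\cO^\chi\cong A'\text{-}\mathrm{nil}^+$, and all nonzero modules in
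$\cO^\chi$ are infinite dimensional.
\end{proposition}

\begin{proof}
Let $\mathcal{W}$ be the Weyl algebra in variables $\alpha,\beta$. Let $H$ act on $V'$ as $h$ does, and set
$U':=\mathcal{W}\otimes U(\C H\ltimes V')$. With $\pi:V\tto V'$ the projection, define
\begin{gather*}
\phi(f)=\partial_\alpha,\qquad\phi(h)=H+2\alpha\partial_\alpha-2\beta\partial_\beta,\qquad
\phi(e)=\partial_\beta-\alpha\phi(h)+\alpha^2\phi(f),\\
\phi(v)=\pi\big(\exp(\beta e)\exp(\alpha f)v\big)\in\C[\alpha,\beta]\otimes V'\quad\text{for }v\in V.
\end{gather*}
This gives a homomorphism $\phi:U(\fg)\to U'$. Indeed, the relations involving $h$ hold by homogeneity, and
those involving $f$ by differentiating in $\alpha$. The relation $[\phi(e),\phi(v)]=\phi(ev)$ follows from
$e\exp(\alpha f)=\exp(\alpha f)(e+\alpha h-\alpha^2f)$.

Let $R=S(V)$ and $R'=\C[\alpha,\beta]\otimes S(V')$, graded by weights. Let $\fm\subset R$ and $\fm'\subset R'$
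be the maximal ideals of the points $\chi$ and $(0,0,\chi)$. Modulo $\fm'^2$ we have
$\phi(v)\equiv\pi(v)+\chi(fv)\alpha+\chi(ev)\beta$. So $\phi$ induces an isomorphism
$\fm/\fm^2\cong\fm'/\fm'^2$, and hence graded isomorphisms $R/\fm^i\cong R'/\fm'^i$ for all $i$. Thus $R$ and
$R'$ have the same graded completion $\widehat R=\bigoplus_j\varprojlim_i(R/\fm^i)_j$, on which $\fa$ acts by
continuous derivations.

Let $M$ be a graded $R$-module which is finite from above. The elements $v-\chi(v)$, $v\in V_0$, act locally
nilpotently on $M$ if and only if, for all $j$ and $w$, we have $(\fm^i)_jM_w=0$ for $i\gg0$. The reason is that
a monomial of weight $j$ and of large degree has either many factors of positive weight or many factors of
weight zero. This condition means that the action extends to $\widehat R$ by continuity. The same holds for
$R'$. Hence, among weight modules which are finite from above and satisfy this condition, modules over
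$U(\fg)=R\rtimes U(\fa)$ are the same as modules over $R'\rtimes U(\fa)$.

The triples $\phi(f),\phi(e),\phi(h)$ and $\partial_\alpha,\partial_\beta,H$ differ by an invertible matrix over
$\C[\alpha,\beta]$. By the PBW theorem, $\phi$ therefore induces an isomorphism $R'\rtimes U(\fa)\cong U'$.
The elements $\alpha$ and $\partial_\beta$ have weight $2$, so they act locally nilpotently on our modules. By
the standard description of such modules over a Weyl algebra (Kashiwara's lemma), we have, functorially,
\begin{displaymath}
M\cong\C[\partial_\alpha,\beta]\otimes N,\qquad N=\ker\alpha\cap\ker\partial_\beta.
\end{displaymath}
Here $N$ is an arbitrary $H$-graded $S(V')$-module which is finite from above and on which $v-\chi(v)$ is locally
nilpotent for all $v\in V'_0$. Let the arrow $v$ act on $N$ as $v-\chi(v)$. Passing to finitely generated modules,
we obtain both claims.
\end{proof}

\subsection{Koszulity}\label{s5.4}

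Call a block {\em homogeneous} if its subcategory of finite length objects is equivalent to the category of
finite dimensional nilpotent modules over an algebra given by a quiver with relations which are homogeneous for
the path length. Call the block {\em Koszul} if this graded algebra can be chosen Koszul.

Let $J$ be the ideal generated by the arrows, and let $\widehat A_\xi$ be obtained by $J$-adic completion of each
$1_\lambda A_\xi1_\mu$. Recall that $\widehat A_\xi$, with its idempotents and its $J$-adic filtration, is
determined by the category of finite dimensional nilpotent modules. Namely, $1_\lambda\widehat A_\xi1_\mu$ is the
space of natural transformations $X_\mu\to X_\lambda$ on this category, and $X_\lambda$ is, up to isomorphism,
the only exact functor with $\dim X_\lambda(L(\mu))=\delta_{\lambda\mu}$, see \cite[Chapter~IV]{Ga}.

\begin{theorem}\label{koszul}
Let $V$ be a nontrivial finite dimensional $\mathfrak{sl}_2$-module. For a block of category $\cO$ for
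$\mathfrak{sl}_2\ltimes V$ the following conditions are equivalent.
\begin{enumerate}[$($a$)$]
\item The block is Koszul.
\item The block is homogeneous.
\item The block contains no nonzero finite dimensional $\fg$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
The Koszul complex of $S(V')$ gives linear projective resolutions over $A'$, so the blocks from
Proposition~\ref{other} are Koszul. If $\xi\not\subset\Z$ and $\lambda\in\xi$, then $L(\lambda)$ is projective in
$\cC$, and the graded module $S(V)\otimes L(\lambda)$ corresponds to $A1_\lambda$. So $K_\bullet\otimes L(\lambda)$
gives a linear projective resolution over $A_\xi$ (cf.~\cite{GM}), and $\cO^0[\xi]$ is Koszul. None of these
blocks contains a nonzero finite dimensional module, while $\cO^0[\xi]$ does for $\xi\subset\Z$. It remains to
show that the latter block is not homogeneous.

Assume that it is. Then the Euler derivation gives a derivation $\widehat D$ of $\widehat A_\xi$ which
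annihilates the idempotents and induces the identity on $J/J^2$. The algebras $T_\xi$ and $A_\xi$ are graded by
$\Z\mathbf{B}$, where $s$ and $t$ have degree $0$, and $y_{\lambda\mu}$ and $\bar y_{\lambda\mu}$ have degree $y$.
As $ts=0$, nonzero paths of a given degree have bounded length. Hence $1_\lambda\widehat A_\xi1_\mu$ is the
product of its homogeneous components. The degree preserving part $D$ of $\widehat D$ is thus a derivation of
$A_\xi$, and it still induces the identity on $J/J^2$. The algebra $T_\xi$ has generators and relations in total
degrees at most one, and agrees with $A_\xi$ in these degrees. So $D$ lifts to a derivation of $T_\xi$ preserving
the kernel $I$ of $T_\xi\tto A_\xi$. For degree reasons,
\begin{equation}\label{D}
Ds=s,\quad Dt=t,\quad Dx=2x,\quad
Dy_{\lambda\mu}\in y_{\lambda\mu}+\C\,xy_{\lambda\mu}+\C\,y_{\lambda\mu}x+\C\,xy_{\lambda\mu}x.
\end{equation}

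Fix $y\in\mathbf{B}_m$ with $m\geq1$. If $\xi=\Z$, set $\mu_0=0$. Otherwise $m$ is even, and we let $\mu_0$ be
the element of $\xi\cap\{0,-1\}$. Set
\begin{displaymath}
\lambda=\mu_0-m,\qquad\nu=-\mu_0-m,\qquad N=m+\mu_0\geq1.
\end{displaymath}
Then $\lambda,\nu\in\xi$ are negative and $(\mu_0,\nu)$ is $m$-singular. The pair $(\lambda,\nu)$ is
$(2m-2r)$-admissible exactly for $r\leq N$, and is regular for $1\leq r\leq N$. The intermediate vertices $\mu$
in \eqref{lower} are $\mu_0,\mu_0-2,\dots,\mu_0-2N$.

The component of degree $2y$ in $1_\lambda T1_\nu$ is $Y=\bigoplus_\mu Y_\mu$, where $Y_\mu$ is spanned by the
paths $x^iy_{\lambda\mu}x^jy_{\mu\nu}x^k$. Each $Y_\mu$ is graded by path length, and is $D$-stable by \eqref{D}.
Set $\rho_r:=\langle y,y\rangle^r_{\lambda\nu}$. The space $I\cap Y$ is spanned by the elements $x^i\rho_rx^k$
with odd $r\leq N$, because by \eqref{sbar} the relations \eqref{rel2} contribute only $\rho_rx$. Thus
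\begin{equation}\label{euler}
D\rho_1-2\rho_1=\sum_{r,i,k}\gamma_{rik}\,x^i\rho_rx^k\qquad\text{for some }\gamma_{rik}\in\C.
\end{equation}
The left hand side has no terms of length two. Hence $\sum_r\gamma_{r00}G^{m,m}_r(\lambda,\mu,\nu)$ vanishes at
$N+1$ different values of $\mu^2$. As $G^{m,m}_r$ has degree exactly $r\leq N$ in $\mu^2$, all $\gamma_{r00}$ are
zero.

By Proposition~\ref{composition}\eqref{comp.2}, the component of each of our $\rho_r$ in $Y_{\mu_0}$ has no term
of length two. So the right hand side of \eqref{euler} has no term of length four in $Y_{\mu_0}$. By \eqref{D},
the corresponding term on the left is $4\sigma-2\sigma$, where $\sigma$ is that of $\rho_1$. We conclude that
$\sigma=0$ in $T$. However, by \eqref{G1},
\begin{displaymath}
2m\,\sigma=\lambda\,x\,y_{\lambda\mu_0}y_{\mu_0\nu}-2\mu_0\,y_{\lambda\mu_0}\,x\,y_{\mu_0\nu}
+\nu\,y_{\lambda\mu_0}y_{\mu_0\nu}\,x.
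\end{displaymath}
Make the representation attached to $P(\nu)\oplus L(\mu_0)\oplus L(\lambda)$ into a $T$-module as follows. Let
$y_{\mu_0\nu}$ map the first summand to the second so that $y_{\mu_0\nu}x\neq0$. This is allowed since the pair
is singular. Let $y_{\lambda\mu_0}$ map the second summand isomorphically to the third. Let all other components
of arrows different from $s$ and $t$ be zero. On this module only the last term of $2m\sigma$ survives, and it is
nonzero. This contradiction completes the proof.
\end{proof}

\section{Schr{\"o}dinger algebras}\label{s6}

\subsection{Relations in an arbitrary dimension}\label{s6.1}

For $d\in\N$, the Schr{\"o}dinger algebra $\mathfrak{s}_d$ is spanned by $\fa$, a central element $z$ and
elements $p_i,q_i$, $1\leq i\leq d$. Each $q_i$ is a lowest weight vector of a copy of $V(1)$, with
$p_i=[e,q_i]$, and $[p_i,q_j]=\delta_{ij}z$, $[p_i,p_j]=[q_i,q_j]=0$. Modules of zero central charge are modules
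over $\mathfrak{s}_d/\C z=\fa\ltimes V(1)^{\oplus d}$. Here $V_0=0$, so the blocks of zero central charge are
\begin{displaymath}
\cO[\xi]\cong A_\xi\text{-}\mathrm{mod}^+,\qquad\xi\in\C/\Z.
\end{displaymath}
Write $a_i$ for the arrows $(q_i)_{\lambda+1,\lambda}$ and $b_i$ for the arrows $(q_i)_{\lambda-1,\lambda}$. We use
the same letters for the corresponding barred arrows, so that $b_i:k\to k+1$ and $a_i:k+1\to k$ for $k\in\N$.
For $\xi=\Z$ we get the following quiver, in which each horizontal arrow stands for $d$ arrows:
\begin{equation}\label{ladder}
\vcenter{\xymatrix@C=3.4em@R=3.2em{
&1\ar@/^/[r]^{b}\ar@/^/[d]^{s}
&2\ar@/^/[r]^{b}\ar@/^/[l]^{a}\ar@/^/[d]^{s}
&3\ar@/^/[r]^{b}\ar@/^/[l]^{a}\ar@/^/[d]^{s}&\cdots\ar@/^/[l]^{a}\\
0\ar@/^/[r]^{b}
&{-1}\ar@/^/[r]^{b}\ar@/^/[l]^{a}\ar@/^/[u]^{t}
&{-2}\ar@/^/[r]^{b}\ar@/^/[l]^{a}\ar@/^/[u]^{t}
&{-3}\ar@/^/[r]^{b}\ar@/^/[l]^{a}\ar@/^/[u]^{t}&\cdots\ar@/^/[l]^{a}
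}}
\end{equation}
Set $(ab)_{ij}:=a_ib_j+a_jb_i$ and $(ba)_{ij}:=b_ia_j+b_ja_i$.

\begin{corollary}\label{alld}
The algebra $A$ for $\mathfrak{s}_d/\C z$ is defined by the following relations.
\begin{enumerate}[$($i$)$]
\item\label{alld.1} We have $ts=0$, and $s,t$ commute with $a_i,b_i$ in each square of \eqref{ladder}.
\item\label{alld.2} We have $a_ia_j=a_ja_i$ and $b_ib_j=b_jb_i$. At each vertex other than $1$ we have
$a_ib_j+b_ia_j=a_jb_i+b_ja_i$, where the terms $ba$ are omitted at the vertex $0$.
\item\label{alld.3} We have
\begin{align*}
(1+\lambda+x)(ba)_{ij}+(1-\lambda-x)(ab)_{ij}&=0&&\text{at }\lambda\in\Lambda\setminus\{0,-1\},\\
(1-k)(ba)_{ij}+(1+k)(ab)_{ij}&=0&&\text{at }k=2,3,\dots,\\
a_i(1-x)b_j+a_j(1-x)b_i&=0&&\text{at }0,\\
x(ba)_{ij}+(ba)_{ij}x+2(2-x)(ab)_{ij}&=0&&\text{at }-1,\\
t(ba)_{ij}s+4(ab)_{ij}&=0&&\text{at }1.
\end{align*}
\end{enumerate}
\end{corollary}

\begin{proof}
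The only $1$-singular pairs are $(0,-1)$ and $(-1,0)$. The relations in \eqref{alld.1} define $T$. Those in
\eqref{alld.2} are \eqref{rel1} and \eqref{rel2} for $r=0$; note that $(-1,-1)$ is not $2$-regular. Let $r=1$, and
write $x_1,x_2,x_3$ for $x$ inserted on the left, in the middle and on the right. By \eqref{G1}, for
$\mu=\lambda\pm1$ we have
\begin{displaymath}
-G^{1,1}_1(\lambda+x_1,\mu+x_2,\lambda+x_3)=1\pm\lambda+\mu x_2-\tfrac{\lambda}{2}(x_1+x_3).
\end{displaymath}
If $(\lambda,\mu)$ is not singular, then $x_1=x_2=x_3$ and we get $1\pm(\lambda+x)$. For $(\lambda,\mu)=(0,-1)$
we get $1-x_2$, and for $(\lambda,\mu)=(-1,0)$ we get $\frac12(x_1+x_3)$. In \eqref{upper}, the terms containing
$t$ and $s$ vanish for regular pairs since $ts=0$. The only remaining such term has $(\lambda,\mu)=(-1,0)$, where
$-\partial_1G^{1,1}_1=\frac12$. This gives \eqref{alld.3}.
\end{proof}

\begin{remark}
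The Schr{\"o}dinger algebra with rotations is $\mathfrak{so}_d\ltimes\mathfrak{s}_d$. In its category $\cO$, as
defined in Subsection~\ref{s2.4}, rotations act locally finitely. Since $\mathfrak{so}_d\subset E_0$ and $G_0=1$,
Theorem~\ref{main} identifies the modules of zero central charge with the $\mathfrak{so}_d$-equivariant objects of
$A\text{-}\mathrm{mod}^+$, for $A$ as in Corollary~\ref{alld}. This means that each $X_\lambda$ is an
$\mathfrak{so}_d$-module, that $s$ and $t$ are homomorphisms, and that $(a_i)$ and $(b_i)$ transform as vectors.
\end{remark}

\subsection{The integral block for $d=1$}\label{s6.2}

For $d=1$ the quiver \eqref{ladder} is the quiver $\Gamma$ from \cite[Subsection~4.6]{DLMZ}. Our vertex labels are
larger by one, and the letters $a$ and $b$ are interchanged in the upper row.

\begin{theorem}\label{schr}
The integral block of zero central charge in category $\cO$ for $\mathfrak{s}_1$ is equivalent to the category of
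those finitely generated representations of \eqref{ladder} which are finite from above and satisfy the following
relations:
\begin{enumerate}[$($i$)$]
\item $ts=0$, and $sa=as$, $sb=bs$, $ta=at$, $tb=bt$ in each square;
\item $ab=ba$ at the vertices $\pm2,\pm3,\dots$;
\item $ab=0$ at the vertex $0$;
\item $ab=tbas$ at the vertex $1$;
\item $ab=stba+bast$ at the vertex $-1$.
\end{enumerate}
This set of relations is minimal, and the block is not Koszul.
\end{theorem}

\begin{proof}
Define an automorphism of $T_\Z$ which fixes $a,s,t$ and sends $b$ to
\begin{displaymath}
\tilde b:=\begin{cases}
(1-x)\,b,&\text{for }b:0\to-1;\\
-2(k-x)(k+1-x)\,b,&\text{for }b:-k\to-k-1,\ k\in\N;\\
-2k(k+1)\,b,&\text{for }b:k\to k+1,\ k\in\N.
\end{cases}
\end{displaymath}
It respects the commutativity of the squares because $xs=0$ and $tx=0$. In $T_\Z$, for $k\geq2$, we have
\begin{align*}
a\tilde b-\tilde ba&=-2(k-x)\big((1-k+x)ba+(1+k-x)ab\big)&&\text{at }-k,\\
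a\tilde b-\tilde ba&=-2k\big((1-k)ba+(1+k)ab\big)&&\text{at }k,\\
a\tilde b&=a(1-x)b&&\text{at }0,\\
a\tilde b-x\tilde ba-\tilde bax&=-(1-x)\big(xba+bax+2(2-x)ab\big)&&\text{at }-1,\\
a\tilde b-t\tilde bas&=-(tbas+4ab)&&\text{at }1.
\end{align*}
Up to invertible factors, the right hand sides are the relations from Corollary~\ref{alld}\eqref{alld.3}. The
relations in Corollary~\ref{alld}\eqref{alld.2} are trivial for $d=1$. This proves the equivalence. The number of
relations between any two vertices has not changed, so it attains the bound from the proof of
Proposition~\ref{minimal}. The last claim is a special case of Theorem~\ref{koszul}.
\end{proof}

Representations which vanish on the lower row give the description of finite dimensional modules from
\cite[Subsection~4.5]{DLMZ}. For non-integral $\xi$, multiplying $b:\lambda\to\lambda-1$ by $\lambda(\lambda-1)$
turns Corollary~\ref{alld}\eqref{alld.3} into $ab=ba$. These are the relations from \cite[Subsection~4.4]{DLMZ},
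and they do not depend on $\xi$.

\subsection{Equivalences between blocks}\label{s6.3}

This independence of $\xi$ fails in all higher dimensions.

\begin{proposition}\label{moduli}
For $d\geq2$, the blocks $\cO[\xi]$, $\xi\in\C/\Z$, of zero central charge for $\mathfrak{s}_d$ are pairwise
inequivalent.
\end{proposition}

\begin{proof}
The integral block is distinguished by its Gabriel quiver. Consider an equivalence $\cO[\xi]\cong\cO[\xi']$ of
non-integral blocks. It preserves the Gabriel quiver, so it acts on simple objects by
$\lambda\mapsto\lambda'=\pm\lambda+\mathrm{const}$. There is an object having all $L(\lambda-i)$, $i\in\Z_+$, as
subquotients: put $\C$ at these vertices, let $b_1$ act as the identity and let all other arrows act as zero. No
object has all $L(\lambda'+i)$, $i\in\Z_+$, as subquotients. So the sign is $+$.

By Subsection~\ref{s5.4} we get a filtered isomorphism $\widehat A_\xi\cong\widehat A_{\xi'}$. As the relations
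are quadratic, it induces a graded isomorphism $A_\xi\cong A_{\xi'}$. For $u\in\C^d$ write $a(u)=\sum u_ia_i$ and
$b(u)=\sum u_ib_i$. The relations of $A_\xi$ are $a(u)a(v)=a(v)a(u)$, $b(u)b(v)=b(v)b(u)$ and
\begin{equation}\label{exchange}
(\lambda+1)\,b(u)a(v)=\lambda\,a(v)b(u)-a(u)b(v)\qquad\text{at }\lambda.
\end{equation}
In particular, the paths $a_ib_j$ at $\lambda$ are linearly independent.

On the arrows starting at $\lambda$ our isomorphism has the form $a(u)\mapsto a(g_\lambda u)$ and
$b(u)\mapsto b(g'_\lambda u)$, with $g_\lambda,g'_\lambda\in GL_d(\C)$. The first relation gives
$g_{\lambda+1}u\cdot g_\lambda v=g_{\lambda+1}v\cdot g_\lambda u$ in $S^2(\C^d)$. By unique factorization, all
$g_\lambda$ are proportional. Similarly, all $g'_\lambda$ are proportional. The relations are
$GL_d(\C)$-invariant, so we may assume that each $g_\lambda$ is a scalar and each $g'_\lambda$ is a multiple of one
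matrix $g$. Comparing \eqref{exchange} at $\lambda$ and at $\lambda'$, we find $\kappa\neq0$ such that
\begin{displaymath}
\kappa\,(\lambda'\,v\otimes gu-gu\otimes v)=\lambda\,v\otimes gu-u\otimes gv\qquad\text{for all }u,v\in\C^d.
\end{displaymath}
Let $u$ be an eigenvector of $g$, with eigenvalue $\gamma\neq0$. Taking $v\notin\C u$, we obtain
$\kappa\lambda'=\lambda$ and $gv=\kappa\gamma v$. Such $v$ span $\C^d$ since $d\geq2$. Hence $g$ is the scalar
$\kappa\gamma$, which forces $\kappa=1$. Thus $\lambda'=\lambda$ and $\xi'=\xi$.
\end{proof}

\end{document}
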